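\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ads}{\operatorname{AdS}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Lagrangian angle flow in anti-de Sitter space]
{An elementary convergence proof for the Lagrangian angle flow in
anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Smoczyk's convergence theorem for spacelike
surfaces moving by their Lagrangian angle. All a priori estimates come
from the maximum principle and integration by parts.
\end{abstract}
\maketitle

\section{Introduction}

Maximal surfaces in Lorentzian manifolds can often be found as limits of
parabolic flows. In anti-de Sitter geometry Smoczyk \cite{S2} studied a
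particularly natural flow, under which the Gauss maps move by Lagrangian
mean curvature flow. The purpose of this note is to simplify the proof of
his two theorems, of which the second is the main one.

\begin{theorem}\label{thm1}
Let $N$ be a time-oriented Lorentzian $(n+1)$-manifold of constant
curvature $-\kappa<0$, and let $M$ be a closed $n$-manifold. For a smooth
spacelike immersion of $M$ into $N$ with future unit normal $\nu$ and
principal curvatures $\lambda_1\le\dots\le\lambda_n$, the Lagrangian angle
\[
\phi=\frac1{\sqrt\kappa}\sum_{j=1}^n\arctan\frac{\lambda_j}{\sqrt\kappa}
\]
is smooth. Every such immersion $F_0$ is the initial value of a unique
smooth spacelike solution $F:M\times[0,T)\to N$ of
\begin{equation}\label{flow}
\partial_tF=\phi\,\nu
\end{equation}
on a maximal time interval, $0<T\le\infty$.
\end{theorem}

We say that the flow \emph{runs off $N$} if some curve $t\mapsto F(p,t)$
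has no endpoint in $N$ as $t\to T$.

\begin{theorem}\label{thm2}
Let $n=2$, and suppose that $K=\lambda_1\lambda_2$ satisfies $|K|<\kappa$
at $t=0$. Then $|K|<\kappa$ on $[0,T)$. Unless the flow runs off $N$, we
have $T=\infty$, and $F$ converges smoothly and exponentially to a
spacelike immersion with $H=\lambda_1+\lambda_2=0$ and $-\kappa\le K\le0$.

The flow never runs off $N$ if $N$ is geodesically complete, or if $N$ is
an oriented maximal globally hyperbolic Cauchy-compact spacetime.
\end{theorem}

\begin{remark}
The proviso about running off $N$ is tacit in \cite{S2}. It costs no
generality, since the conclusion implies it, and it cannot be omitted.
Indeed, let $\Sigma$ be a closed hyperbolic surface and give
$N=(\frac\pi8,\frac\pi4)\times\Sigma$ the metric
$-ds^2+\cos^2\!s\,g_\Sigma$ of curvature $-1$. The slices have
$K=\tan^2s<1$ and move by $\dot s=-2s$, so they reach the edge of $N$ in
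finite time.
\end{remark}

The proof in \cite{S2} has two substantial ingredients. The first is the
evolution equation of $K$, derived over several pages from a formula for
general curvature functions and a Kato type identity. The second is
Andrews' $C^{2,\alpha}$-estimate for non-concave parabolic equations in two
space variables \cite{A2}, which rests on the theorems of Krylov--Safonov
and Morrey--Nirenberg and is followed by Schauder theory.

We need neither. Take $\kappa=1$ and $\theta_j=\arctan\lambda_j$. Then
$|K|<1$ says that $\phi=\theta_1+\theta_2$ and $\psi=\theta_2-\theta_1$ are
both less than $\pi/2$ in absolute value, and the equations for these two
angles take a few lines. Our main observation is that the same condition
also gives regularity: it forces the coefficients of the linearized operator
to differ from those of the Laplacian by a matrix of norm less than one.
Two integrations by parts then show that the gradient of the second
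fundamental form cannot concentrate in $L^2$, and on a surface this implies
that it is bounded. The only result of parabolic theory that we quote is
short-time existence and uniqueness.

Several of the ideas have a history. The equation for $\phi$, its decay and
the equivalence of the induced metrics are taken from \cite{S2} and reproved
here, and Lemma \ref{smooth} condenses the smoothness argument given there.
The quantity $\tan\psi$ is the pinching ratio of Andrews \cite{A1} for the
analogous flow in $S^3$. Under the Gauss map, Lemma \ref{psi} corresponds to
the equation of Wang \cite{W1} and Smoczyk \cite{S1} for the Jacobian
$\cos\psi$ in the mean curvature flow of area preserving maps; see \cite{LW}
for differences of angles in higher dimensions. For that flow, \cite{S1}
contains a curvature estimate under an angle condition, while \cite{W2}
combines a weighted $L^2$-estimate for the mean curvature, a relative of
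Lemma \ref{Lp}, with blow-up analysis and a Bernstein theorem. Comparing an
operator with the Laplacian as we do goes back to Cordes \cite{Co}, and the
gain of an exponent slightly above two to Campanato \cite{Ca}; see \cite{D}
for parabolic versions. The test function in Lemma \ref{higher} is Shi's
\cite{Sh}, and the passage from estimates to convergence follows
Hamilton \cite{H}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the proof
of Theorem \ref{thm1} and the evolution equations. Theorem \ref{thm2} is
proved in Section \ref{sec4}, apart from its last sentence, which is checked
in the appendix.

\section{Spacelike hypersurfaces in anti-de Sitter manifolds}\label{sec2}

Multiplying the metric of $N$ by $\kappa$ does not change the vector
$\phi\nu$, so we assume $\kappa=1$. We may also take $N$ connected. Its
universal cover then has a developing map, that is, a local isometry
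\[
D:\widetilde N\to\ads_{n+1}
=\{y\in\mathbb R^{n+2}_2:\langle y,y\rangle=-1\}.
\]
Let $g$ be the induced metric on $M$. Norms, integrals, $\nabla$ and
$\Delta$ refer to $g$. The Weingarten map $W=(h_i^j)$ and the second
fundamental form $h$ are defined by $\nabla_i\nu=h_i^j\partial_jF$. We put
\[
\sigma_{ij}=g_{ij}+h_i^lh_{lj},\qquad
(\sigma^{ij})=(\sigma_{ij})^{-1},\qquad
L=\sigma^{ij}\nabla_i\nabla_j .
\]
In a \emph{principal frame} at a point, meaning an orthonormal eigenbasis of
$W$, the matrix $(\sigma^{ij})$ is diagonal with entries
\[
a_j=\frac1{1+\lambda_j^2}=\cos^2\theta_j,\qquad \theta_j=\arctan\lambda_j .
\]

By the Codazzi equation $h_{ijk}=\nabla_ih_{jk}$ is totally symmetric. By
the Gauss equation the curvature tensor of $g$ is algebraic in $g$ and $h$.
Hence so is
$\nabla_i\nabla_jh_{kl}-\nabla_k\nabla_lh_{ij}=[\nabla_i,\nabla_k]h_{jl}$.
For $n=2$ the curvature of $g$ is $-(1+K)$, and in a principal frame
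\begin{equation}\label{comm}
\nabla_1\nabla_1h_{22}-\nabla_2\nabla_2h_{11}=(1+K)(\lambda_1-\lambda_2).
\end{equation}

\section{Variations by the Lagrangian angle}\label{sec3}

\begin{lemma}\label{smooth}
The angle $\phi$ is a smooth function of $(g,h)$, with variation
\begin{equation}\label{dphi}
\delta\phi=\tr\bigl((I+W^2)^{-1}\delta W\bigr).
\end{equation}
In particular $\nabla_i\phi=\sigma^{kl}h_{ikl}$.
\end{lemma}

\begin{proof}
The function $\phi$ is a continuous argument of the smooth, nowhere
vanishing function $\det(I+\mathrm iW)=\prod_j(1+\mathrm i\lambda_j)$. So it
is smooth, and
$\delta\phi=\operatorname{Im}\tr\bigl(\mathrm i(I+\mathrm iW)^{-1}\delta
W\bigr)$, which is \eqref{dphi}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
The normal exponential map of $F_0$ pulls the metric of $N$ back to a metric
$-ds^2+g_s$ near $M\times\{0\}\subset M\times\mathbb R$. A spacelike graph
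$s=u(x)$ has $h_{ij}=\beta^{-1}\partial_i\partial_ju$ up to terms of lower
order, where $\beta^2=1-|du|^2_{g_u}$. It moves with normal speed $\phi$ if
and only if $\partial_tu=\beta\phi$. By Lemma \ref{smooth} the right side is
smooth in the $2$-jet of $u$, and its derivative with respect to
$\partial_i\partial_ju$ is the positive definite matrix $\sigma^{ij}$. A
smooth, strictly parabolic scalar equation on a closed manifold has a unique
smooth short-time solution for smooth initial data (see \cite[\S2.5]{G}).
Integrating a time-dependent vector field on $M$ removes the tangential
velocity and gives the unique solution of \eqref{flow}.
\end{proof}

Over a coordinate disc $U\subset M$ we lift $F$ to
$\widetilde F:U\times[0,T)\to\widetilde N$ and set $Y=D\circ\widetilde F$.
We regard $Y$, $Y_i=\partial_iY$ and $\nu$ as vectors in
$\mathbb R^{n+2}_2$.

\begin{lemma}[Evolution equations]
Under \eqref{flow},
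\begin{gather}
\partial_tY=\phi\nu,\quad
\partial_tY_i=\nabla_i\phi\,\nu+\phi h_i^jY_j,\quad
\partial_t\nu=\nabla^j\phi\,Y_j-\phi Y,\label{frame}\\
\partial_tg_{ij}=2\phi h_{ij},\qquad
\partial_th_i^j=\nabla_i\nabla^j\phi-\phi(\delta_i^j+h_i^lh_l^j),\label{gh}\\
\partial_t\phi=L\phi-n\phi.\label{phi}
\end{gather}
\end{lemma}

\begin{proof}
The second equation in \eqref{frame} is the derivative of the first, and it
gives $\partial_tg$. The third follows by differentiating
$\langle\nu,Y\rangle=\langle\nu,Y_i\rangle=0$ and
$\langle\nu,\nu\rangle=-1$. Differentiating $\partial_i\nu=h_i^jY_j$ in $t$
and taking tangential parts gives $\partial_th_i^j$. Then \eqref{dphi} gives
\eqref{phi}.
\end{proof}

\section{The case of surfaces}\label{sec4}

From now on $n=2$ and $|K|<1$ at $t=0$. The letters $c,C,C_m$ denote positive
constants that may depend on $F_0$ but never on time. The difference
$\psi=\theta_2-\theta_1\in[0,\pi)$ is continuous, and smooth where it is
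positive. The addition formulas give
\begin{equation}\label{trig}
(\cos\phi,\ \cos\psi,\ \sin\psi)
=\sqrt{a_1a_2}\;(1-K,\ 1+K,\ \lambda_2-\lambda_1).
\end{equation}
Thus $|K|<1$ if and only if $|\phi|<\pi/2$ and $\psi<\pi/2$.

\subsection{$C^2$- and $C^1$-estimates}

\begin{lemma}\label{psi}
Wherever $0<\psi<\pi/2$ we have $(\partial_t-L)\psi\le\sin2\psi$.
\end{lemma}

\begin{proof}
In a principal frame put $P=\sum_ka_kh_{11k}^2$ and $Q=\sum_ka_kh_{12k}^2$.
We differentiate $\nabla_i\phi=\sigma^{kl}h_{ikl}$, using
$\nabla_1\sigma^{kl}=-a_ka_l(\lambda_k+\lambda_l)h_{1kl}$, and insert the
result in \eqref{gh}. This gives
\[
\partial_t\lambda_1=\sum_ka_k\nabla_1\nabla_1h_{kk}
-2a_1\lambda_1P-2a_2\lambda_2Q-\frac{\phi}{a_1}.
\]
The perturbation formulas for a simple eigenvalue give
$\nabla_k\lambda_1=h_{11k}$ and
\[
L\lambda_1=\sum_ka_k\nabla_k\nabla_kh_{11}+\frac{2Q}{\lambda_1-\lambda_2}.
\]
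In $(\partial_t-L)\theta_1=a_1(\partial_t-L)\lambda_1+2a_1^2\lambda_1P$ the
terms containing $P$ cancel. By \eqref{comm} and the identity
$a_2\lambda_2(\lambda_1-\lambda_2)+1=a_2(1+K)$, what remains is
\[
(\partial_t-L)\theta_1=-\phi+a_1a_2(1+K)
\Bigl(\lambda_1-\lambda_2-\frac{2Q}{\lambda_1-\lambda_2}\Bigr).
\]
The same holds with the indices $1,2$ exchanged. Subtracting and using
\eqref{trig}, we get $(\partial_t-L)\psi=\sin2\psi-4a_1a_2Q\cot\psi$.
\end{proof}

\begin{lemma}\label{C2}
On $[0,T)$ we have
\[
|K|<1,\qquad |\phi|\le Ce^{-2t},\qquad |h|\le C,\qquad
c\,g(0)\le g(t)\le C\,g(0).
\]
Moreover, there is a constant $\gamma\in(0,1)$ such that
\begin{equation}\label{cordes}
|g^{ij}B_{ij}-\sigma^{ij}B_{ij}|\le\gamma|B|
\quad\text{for every symmetric tensor }B.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi} and the maximum principle $|\phi|\le\phi_*e^{-2t}$, where
$\phi_*=\max|\phi(\cdot,0)|<\pi/2$. Suppose that $\psi<\pi/2$ on
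$M\times[0,\tau]$. At a positive maximum of $e^{-3t}\tan\psi$ on this set
with $t>0$ we would have $L\psi\le0$ and
$\partial_t\psi\ge3\sin\psi\cos\psi>\sin2\psi$, contrary to Lemma \ref{psi}.
So $\tan\psi\le e^{3t}\max\tan\psi(\cdot,0)$, and $\psi$ never reaches
$\pi/2$. This proves $|K|<1$.

Next,
$|\theta_j|\le\frac12(|\phi|+\psi)\le\theta_*:=\frac{\phi_*}2+\frac\pi4
<\frac\pi2$, which bounds $h$. Hence $|\partial_tg|\le Ce^{-2t}$, and the
metrics are uniformly equivalent. Finally, $g^{ij}-\sigma^{ij}$ has the
eigenvalues $\sin^2\theta_1$ and $\sin^2\theta_2$. With
$\gamma=\sin\theta_*$ its squared norm is
\[
\sin^4\theta_1+\sin^4\theta_2
\le\gamma^2(\sin^2\theta_1+\sin^2\theta_2)
=\gamma^2(1-\cos\phi\cos\psi)\le\gamma^2.\qedhere
\]
\end{proof}

At this point \cite{S2} appeals to \cite{A2} and to Schauder theory. Instead
we apply \eqref{cordes} twice, first to $\nabla^2\phi$ and then to
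$\nabla_kh$.

\subsection{Higher order estimates}

Put $v=1+|\nabla\phi|^2$ and $\varepsilon=(1-\gamma^2)/6$.

\begin{lemma}\label{Lp}
On $[0,T)$ we have $\int_Mv^{1+\varepsilon}\le C$.
\end{lemma}

\begin{proof}
By \eqref{gh} and \eqref{phi},
\[
\partial_tv=2\langle\nabla L\phi,\nabla\phi\rangle-4|\nabla\phi|^2
-2\phi\,h(\nabla\phi,\nabla\phi).
\]
For $X=(2L\phi-\Delta\phi)\nabla\phi+\frac12\nabla v$, Bochner's formula gives
\[
\dv X=2\langle\nabla L\phi,\nabla\phi\rangle+|\nabla^2\phi|^2
+(L\phi)^2-(\Delta\phi-L\phi)^2-(1+K)|\nabla\phi|^2 .
\]
Since $|\Delta\phi-L\phi|\le\gamma|\nabla^2\phi|$ by \eqref{cordes}, and
$1+K<2$, we obtain
\[
\partial_tv\le\dv X-6\varepsilon|\nabla^2\phi|^2+Ce^{-2t}v .
\]
The eigenvalues $\cos2\theta_j$ of $2\sigma^{ij}-g^{ij}$ lie in $[-1,1]$, so
$|X|\le3|\nabla\phi||\nabla^2\phi|$ and
$|\langle X,\nabla v^\varepsilon\rangle|
\le6\varepsilon v^\varepsilon|\nabla^2\phi|^2$.
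Multiply by $v^\varepsilon$ and integrate by parts. As the area element
changes at the relative rate $\phi H=O(e^{-2t})$, the result is
\[
\frac d{dt}\int_Mv^{1+\varepsilon}\le Ce^{-2t}\int_Mv^{1+\varepsilon},
\]
and the lemma follows by integration in $t$.
\end{proof}

Let $B_r(p)$ denote the ball of radius $r$ for the initial metric. Fix
$r_0\in(0,\frac12)$ with $\sqrt{r_0}$ less than the injectivity radius of
that metric.

\begin{lemma}\label{noconc}
For all $p\in M$, $t\in[0,T)$ and $0<r\le r_0$,
\[
\int_{B_r(p)}|\nabla h|^2\le\frac C{|\log r|}.
\]
\end{lemma}

\begin{proof}
The vector field $Z_i=h^{kl}h_{ikl}-h_i^j\nabla_jH$ satisfies
$|Z|\le C|\nabla h|$. By the Codazzi equation and \eqref{comm},
\[
\dv Z=|\nabla h|^2-|\nabla H|^2-(1+K)(\lambda_1-\lambda_2)^2 .
\]
From \eqref{cordes} we get $|\nabla H-\nabla\phi|\le\gamma|\nabla h|$, and so
$|\nabla H|^2\le\gamma|\nabla h|^2+|\nabla\phi|^2/(1-\gamma)$. Therefore
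$(1-\gamma)|\nabla h|^2\le\dv Z+Cv$. We multiply by $\zeta^2$ for a Lipschitz
function $\zeta$, integrate by parts and use Young's inequality:
\[
\int_M\zeta^2|\nabla h|^2\le C\int_M|\nabla\zeta|^2+C\int_M\zeta^2v .
\]
Let $d$ be the initial distance from $p$, and take the usual logarithmic
cutoff: $\zeta=1$ for $d\le r$, $\zeta=0$ for $d\ge\sqrt r$, and
$\zeta=2\log d/\log r-1$ in between. The metrics are uniformly equivalent and
$M$ has dimension two, so $\int|\nabla\zeta|^2\le C/|\log r|$. The support of
$\zeta$ has area at most $Cr$, so Lemma \ref{Lp} and H\"older's inequality
give $\int\zeta^2v\le Cr^{\varepsilon/(1+\varepsilon)}\le C/|\log r|$.
\end{proof}

\begin{lemma}\label{higher}
For every $m\ge1$ we have $|\nabla^mh|\le C_m$ on $[0,T)$.
\end{lemma}

\begin{proof}
Fix $\tau<T$ and let $\Lambda=\max\{1,\max_{M\times[0,\tau]}|\nabla h|\}$. No
constant below depends on $\tau$ or $\Lambda$. We first show by Bernstein's
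method that
\begin{equation}\label{bern}
w_m:=\Lambda^{-m}|\nabla^mh|\le C_m\quad\text{on }M\times[0,\tau].
\end{equation}
The tensor $(\partial_t-L)\nabla^mh$ is a sum of contractions of products
\[
\nabla^{i_1}h\otimes\dots\otimes\nabla^{i_s}h,\qquad
s\ge0,\quad 1\le i_j\le m+1,\quad \textstyle\sum_ji_j\le m+2,
\]
with coefficients that are smooth in $(g,h)$ and hence bounded. For $m=0$
this follows from \eqref{gh}, Lemma \ref{smooth} and the commutation rule of
Section \ref{sec2}. It follows for all $m$ by induction, because
$[\partial_t-L,\nabla]S$ consists of terms $\nabla h\otimes\nabla^2S$,
$\nabla S$ and $\nabla h\otimes S$ with such coefficients.

We have $w_1\le1$. Let $m\ge2$ and suppose that $w_1,\dots,w_{m-1}$ are
bounded. Put $\square=\Lambda^{-2}(\partial_t-L)$. Uniform ellipticity of $L$
and Young's inequality give
\[
\square w_{m-1}^2\le-cw_m^2+C,\qquad
\square w_m^2\le-cw_{m+1}^2+C(1+w_m^3).
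\]
Let $G=(A+w_{m-1}^2)w_m^2$. If the constant $A\ge1$ is large enough, the
cross term in $\square G$ is at most
$8w_{m-1}w_m^2w_{m+1}\le\frac c2w_m^4+cAw_{m+1}^2$. Then
\[
\square G\le-\tfrac c2w_m^4+C(1+w_m^3).
\]
This bounds $w_m$, and hence $G$, at a maximum of $G$ with $t>0$. At $t=0$
the function $G$ is bounded because $\Lambda\ge1$. This proves \eqref{bern}.

It remains to bound $\Lambda$. If $\Lambda>1$, choose $(p,t)$ with
$t\le\tau$ and $|\nabla h|(p,t)=\Lambda$. Since
$|\nabla^2h|\le C_2\Lambda^2$, at time $t$ we have $|\nabla h|\ge\Lambda/2$
on $B_r(p)$, where $r=r_1/\Lambda$ and $r_1\in(0,r_0]$ is a constant. This
ball has area at least $cr^2$, so Lemma \ref{noconc} gives
\[
\frac{c\,r_1^2}4\le\int_{B_r(p)}|\nabla h|^2\le\frac C{\log(\Lambda/r_1)}.
\]
Hence $\Lambda\le C$.
\end{proof}

\subsection{Existence for all time and convergence}

\begin{lemma}\label{limit}
As $t\to T$, the maps $Y(\cdot,t)$ converge in $C^\infty_{\rm loc}(U)$ to a
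spacelike immersion $Y(\cdot,T)$ into $\ads_3$. If $T=\infty$, the rate is
$O(e^{-t})$ in every local $C^m$-norm.
\end{lemma}

\begin{proof}
By Lemma \ref{higher} all $\nabla^m\phi$ are bounded. Landau's inequality
$\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$, applied in parallel frames
along geodesics, gives
$\|\nabla^{j+1}\phi\|_\infty^2\le
C_j\|\nabla^j\phi\|_\infty\|\nabla^{j+2}\phi\|_\infty$. By iteration,
\[
\|\nabla^m\phi\|_\infty^2\le C_m\|\phi\|_\infty\|\nabla^{2m}\phi\|_\infty
\le C_me^{-2t}.
\]
By \eqref{gh}, the time derivative of the Christoffel symbols $\Gamma$ is
therefore a tensor that is $O(e^{-t})$ with all its covariant derivatives.
Coordinate derivatives of order $m$ are expressed through covariant ones and
$\Gamma,\dots,\partial^{m-1}\Gamma$. Induction on $m$ and integration in $t$
thus bound every $\partial^m\Gamma$ locally, uniformly in $t$.

Now \eqref{frame} is a linear system of ordinary differential equations for
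$(Y,Y_1,Y_2,\nu)$, whose coefficients are locally $O(e^{-t})$ with all their
coordinate derivatives. By Gronwall's inequality each spatial derivative of
the solution is locally bounded and has time derivative $O(e^{-t})$. This
proves the convergence. The limit induces a metric at least $c\,g(0)$, so it
is a spacelike immersion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Lemma \ref{C2} shows that $|K|<1$ is preserved. Suppose that the flow does
not run off $N$, and let $p\in U$. Then $\widetilde F(p,t)$ tends to a point
of $\widetilde N$. Choose an open neighborhood $V$ of this point on which $D$
is injective. By Lemma \ref{limit} there are a disc $U'\ni p$ and $t_0<T$
with $Y(U'\times[t_0,T])\subset D(V)$ and $\widetilde F(p,t_0)\in V$.
Uniqueness of lifts gives $\widetilde F=(D|_V)^{-1}\circ Y$ on
$U'\times[t_0,T)$. Finitely many such discs cover $M$, so $F(\cdot,t)$
converges smoothly to a spacelike immersion $F_T:M\to N$.

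If $T$ were finite, Theorem \ref{thm1} would continue the flow from $F_T$.
The two pieces would join smoothly, since \eqref{flow} expresses time
derivatives through spatial ones. Hence $T=\infty$, and the convergence is
exponential by Lemma \ref{limit}. The limit has $\phi=0$ and $|K|\le1$, that
is, $\lambda_1=-\lambda_2$ and $-1\le K\le0$.
\end{proof}

\section{Appendix}

We prove the last sentence of Theorem \ref{thm2}. If $N$ is geodesically
complete, then $D$ is a covering of $\ads_3$. The path $Y(p,t)$,
$t\in[0,T]$, of Lemma \ref{limit} therefore lifts, and $F(p,t)$ has an
endpoint.

Let $N$ be oriented, maximal globally hyperbolic and Cauchy-compact. We use
Mess' description of such spacetimes \cite{M} (see also \cite{BM}): there is
a set $\Xi$ of nonzero null vectors in $\mathbb R^4_2$ such that $D$ is a
diffeomorphism onto the open set
\[
\Omega=\{y\in\ads_3:\langle y,\xi\rangle<0\text{ for all }\xi\in\Xi\}.
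\]
For $\xi\in\Xi$ we have $\langle Y(\cdot,T),\xi\rangle\le0$ on $U$. If this
function vanished at $p$, so would its differential. Then $\xi$ would be
orthogonal to $Y,Y_1,Y_2$ at $(p,T)$, hence a multiple of the timelike vector
$\nu$, which is impossible. So $Y(p,T)\in\Omega$, and again $F(p,t)$ has an
endpoint in $N$.\hfill$\square$

\end{document}
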